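\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\no}[1]{\par\bigskip\noindent\textbf{#1}}
\newcommand{\pf}{\par\smallskip\noindent\emph{Proof.} }

\begin{document}

\title{\textbf{On log canonical thresholds that are not monomial}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koll\'ar raised the question whether every log canonical threshold in $n$ variables is the threshold of some Newton polyhedron in $n$ variables. We show that the answer is negative for ideals. For every sufficiently large $n$, infinitely many thresholds of ideals with two generators on $\C^n$ are not attained by any monomial ideal on $\C^n$. The case of principal ideals remains open.
\end{abstract}

\section{Introduction}

\noindent\textbf{(1.1)} Let $\mathfrak a\subset\C[z_1,\dots,z_n]$ be a nonzero ideal that vanishes at the origin. Consider a prime divisor $E$ on a smooth birational model of $\C^n$, with centre passing through the origin. Write $N_E(\mathfrak a)$ for the order of $\mathfrak a$ along $E$, and $\nu_E-1$ for the order of $dz_1\wedge\dots\wedge dz_n$. The log canonical threshold of $\mathfrak a$ at the origin is
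\[ \lct(\mathfrak a)=\min_E \frac{\nu_E}{N_E(\mathfrak a)} . \]

\no{(1.2)} Suppose that $\mathfrak a$ is generated by monomials, and let $B$ be the matrix whose rows are their exponent vectors. By \cite{Howald} and linear programming duality,
\begin{equation}\label{LP}
\lct(\mathfrak a)=\min\Big\{\sum_j w_j \;\Big|\; w\ge 0,\ Bw\ge\one\Big\}
=\max\Big\{\sum_i\lambda_i \;\Big|\; \lambda\ge0,\ \lambda B\le\one\Big\}.
\end{equation}
Here $\one$ is a row or column of ones, and inequalities between vectors are meant coordinatewise. We consider the sets
\begin{align*}
\mathcal T_n&=\{\text{thresholds of ideals in $n$ variables}\},\\
\mathcal{HT}_n&=\{\text{thresholds of principal ideals in $n$ variables}\},\\
\M_n&=\{\text{thresholds of monomial ideals in $n$ variables}\}.
\end{align*}

\no{(1.3)} The sets $\mathcal T_n$ and $\mathcal{HT}_n$ satisfy the ascending chain condition, and their accumulation points come from dimension $n-1$; see \cite{dFM,Kollar,dFEM}. Much less is known about their individual elements. A function of two variables has coordinates in which its Newton polygon computes the threshold \cite{Varchenko}, so $\mathcal{HT}_2\subset\M_2$. In three variables such coordinates need not exist \cite[6.45]{KSC}. Kuwata \cite{Kuwata} determined $\mathcal{HT}_3\cap[5/6,1]$.

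Even when no coordinate system computes a threshold, the same number could come from an unrelated Newton polyhedron in the same dimension. Koll\'ar \cite[Section 2]{Kollar} raised the possibility that this always happens, that is, that $\mathcal{HT}_n\subset\M_n$. He also notes that his discussion carries over to ideals, which is the setting of \cite{dFM}. There the question is whether
\[ \mathcal T_n=\M_n . \]
A positive answer would reduce every problem about the set $\mathcal T_n$ to a problem about integer matrices.

\no{(1.4) Theorem.} \textsl{For every sufficiently large $n$, the set $\mathcal T_n\setminus\M_n$ contains infinitely many thresholds of ideals with two generators.}

\no{(1.5)} The ideals are written down in Section 3. Their thresholds have the form
\[ \frac{37}{26}+\frac{q_1}{p_1}+\dots+\frac{q_{n-4}}{p_{n-4}}, \]
where the $p_j$ are rapidly increasing primes and $1/2<q_j\le1$. A monomial ideal with such a threshold would give a nested sequence of integer matrices, one for each partial sum. The determinant of the $j$-th matrix is a nonzero multiple of $p_1\cdots p_j$. In Section 4 we show that the last determinant is too small for this.

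\medskip\noindent\textsl{Remark.} Our thresholds lie between $1$ and $2$. Theorem 1.4 therefore settles the question for ideals, but it does not decide whether $\mathcal{HT}_n\subset\M_n$, which is the form in which Koll\'ar stated it.

\section{Monomial ideals}

\noindent\textbf{(2.1)} A \textsl{model} of size $n$ is an invertible $n\times n$ matrix $A$ with entries in $\mathbb Z_{\ge0}$ such that all coordinates of
\[ \lambda=\one A^{-1}\qquad\text{and}\qquad w=A^{-1}\one \]
are positive. Its \textsl{value} is $\sum\lambda_i=\sum w_j=\one A^{-1}\one$. Permuting rows or columns, or transposing, gives a model with the same value. The denominators of $\lambda$, of $w$ and of the value divide $\det A$.

If $B$ is any nonnegative $n\times n$ matrix with $\lambda B\le\one$, for instance $B=A$, then
\begin{equation}\label{hadamard}
|\det B|\le\frac1{\lambda_1\cdots\lambda_n}.
\end{equation}
Indeed, the columns of $(\lambda_iB_{ij})$ have length at most $1$. Determinant estimates of this kind are standard for lattice simplices; see \cite{Averkov}. The next lemma is a form of the Shapley--Snow theorem on matrix games \cite{SS}.

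\no{(2.2) Lemma.} \textsl{(a) Let $B$ be a matrix with entries in $\mathbb Z_{\ge0}$, and let $\lambda,w\ge0$ satisfy $\lambda B=\one$ and $Bw=\one$. Then some submatrix of $B$ is a model with value $\sum\lambda_i=\sum w_j$.}

\textsl{(b) A number belongs to $\M_n$ if and only if it is the value of a model of size at most $n$.}

\pf (a) The two sums equal $\lambda Bw$. Delete every row with $\lambda_i=0$ and every column with $w_j=0$. If the columns are dependent, move $w$ along a vector in the kernel of $B$ until a coordinate vanishes, and delete that column. Treat dependent rows in the same way. These operations preserve the equations and the common sum, and they end with a model.

(b) If $\lambda$ and $w$ are optimal in (\ref{LP}), then by complementary slackness (a) applies to the submatrix indexed by their supports. Conversely, by (\ref{LP}) the rows of a model generate a monomial ideal whose threshold is the value. Unused variables do not change the threshold. \hfill$\Box$

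\no{(2.3)} Let $A$ be a model with vectors $\lambda,w$ and value $c$. A \textsl{bordering} of $A$ is a model
\[ A'=\begin{pmatrix}A&a\\ m&b\end{pmatrix} \]
with one more row and column, and with value $c'>c$. Put
\[ \ell=1-\lambda a,\qquad e=1-mw,\qquad \beta=b-mA^{-1}a . \]
Then $\det A'=\beta\det A$, and the vectors and the value of $A'$ are
\begin{equation}\label{border}
\lambda'=\Big(\lambda-\frac\ell\beta\, mA^{-1},\ \frac\ell\beta\Big),\qquad
w'=\Big(w-\frac e\beta\, A^{-1}a,\ \frac e\beta\Big),\qquad
c'=c+\frac{\ell e}\beta .
\end{equation}
Since $\ell/\beta$, $e/\beta$ and $\ell e/\beta$ are positive, we have $\beta>0$ and $0<\ell,e\le1$. In particular, for a given $A$ there are only finitely many possibilities for $a$ and $m$.

The following lemma is a monomial refinement of the accumulation theorem recalled in (1.3).

\no{(2.4) Lemma.} \textsl{Let $c>0$ with $c\notin\M_{n-1}$.}

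\textsl{(a) There are only finitely many models of size $n$ with value $c$.}

\textsl{(b) There is an $\eta>0$ with the following property. Every model of size at most $n+1$ with value in $]c,c+\eta[$ has size $n+1$, and after permuting rows and columns it is a bordering of a model with value $c$.}

\pf Consider a sequence of pairwise distinct models, all of the same size $h\le n+1$, whose values tend to $c$. After passing to a subsequence, their vectors $\lambda$ and $w$ converge. Let $I$ and $J$ be the supports of the limits.

The $(i,j)$ entry of a model is at most $\min(1/\lambda_i,1/w_j)$. So we may assume that all entries with $i\in I$ or $j\in J$ are constant along the sequence. As the models are distinct, $|I|<h$ and $|J|<h$.

The limit vectors satisfy the hypothesis of (2.2)(a) for the $I\times J$ submatrix. This submatrix therefore contains a model with value $c$, whose size is at least $n$. Hence $h=n+1$, and the $I\times J$ submatrix is itself that model. A sequence of counterexamples to (a) or (b) would contradict this conclusion. \hfill$\Box$

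\no{(2.5)} The monomials $x_1^3x_2$, $x_2^2x_3$, $x_3^2x_1$, $x_4^2$ form a model with determinant $26$ and
\[ w=\Big(\frac3{13},\frac4{13},\frac5{13},\frac12\Big),\qquad
\lambda=\Big(\frac3{13},\frac5{13},\frac4{13},\frac12\Big). \]
Its value is $37/26$.

\medskip\noindent\textbf{Lemma.} \textsl{We have $37/26\notin\M_3$.}

\pf We first show that $11/26\notin\M_2$. This number is not a unit fraction, so a model $A$ would have size $2$. Since $\lambda A=\one$, each column has an entry at least $26/11>2$. Hence $w_1,w_2\le1/3$. Applying (\ref{hadamard}) to the transpose gives
\[ |\det A|\le\frac1{w_1w_2}\le 3\cdot\frac{78}{7}<52 . \]
So $|\det A|=26$, and up to order $26w$ is $(8,3)$, $(7,4)$ or $(6,5)$. For each of these weights there is only one monomial of weighted degree $26$, whereas $A$ has two distinct rows.

Now suppose that $c=37/26$ has a model of size $h\le3$. We view its rows as monomials in $x,y,z$. A row of degree $1$ would split off as a direct summand and give $11/26\in\M_2$. So all rows have degree $d_i\ge2$, and $h=\sum\lambda_id_i\ge2c$ forces $h=3$.

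Suppose that $xy$ is a row. Then $w_x+w_y=1$ and $w_z=11/26$. Neither of the other rows is divisible by $xy$, and they are not both powers of $z$. Comparing the columns $x$ and $y$ in $\lambda A=\one$, we see that these rows are $x^az^i$ and $y^bz^j$ with $a,b\ge1$. Then
\[ 0<(ib+ja)\,w_z=1-(a-1)(b-1). \]
So $w_z$ is a unit fraction, a contradiction.

Hence all rows of degree $2$ are squares, and each of them has $\lambda_i\le1/2$. If there were at most one, we would get $3\ge3c-1/2$, which is false. So we may assume that $x^2$ and $y^2$ are rows, and again $w_z=11/26$. The third row then gives $iw_z\in\{1/2,1\}$ for some integer $i$, which is impossible. \hfill$\Box$

\section{Ideals with two generators}

\noindent\textbf{(3.1)} Let $r,k\ge1$, put $N=r+k+1$, and let $p_1,\dots,p_N\ge2$ be integers. Define
\begin{equation}\label{defc}
\sigma=\frac{12}{13}+\sum_{i=1}^r\frac1{p_i},\qquad
d=1-\frac1{p_{r+1}}+\sum_{j=r+2}^N\frac1{p_j},\qquad
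c=\frac12+\frac3{2p_{r+1}}+\sigma d .
\end{equation}
Assume that $\sigma<1$, $d<1$ and $c<2$. In the $n=N+4$ variables $x_1,\dots,x_4,y_1,\dots,y_N$, put
\begin{align*}
f_1&=x_1^3x_2+x_2^2x_3+x_3^2x_1+x_4^2\,y_{r+2}\cdots y_N+\sum_{i=1}^ry_i^{p_i},\\
f_2&=x_4^2\,y_{r+1}+\sum_{j=r+1}^N\alpha_j\,y_j^{p_j},
\end{align*}
where the $\alpha_j$ are general complex numbers.

\no{(3.2) Proposition.} \textsl{We have $\lct(f_1,f_2)=c$.}

\pf The exponent vectors of $f_1$ are linearly independent, so $f_1$ is nondegenerate along every face of its Newton polyhedron. On a smooth toric modification refining the dual fan, the strict transform $S$ of $\{f_1=0\}$ is therefore smooth and has normal crossings with the toric boundary \cite{Khovanskii,Varchenko}. Let $\mathfrak b$ be the ideal generated by the monomials of $f_2$.

\smallskip
(a) \textsl{Lower bound.} Give the monomials of $f_1$, in the order written, the coefficients
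\[ \frac3{13},\quad\frac5{13},\quad\frac4{13},\quad 1-\sigma,\quad\frac1{p_1},\ \dots,\ \frac1{p_r}. \]
These add up to $1$. For a toric divisor $E$, the order $N_E(f_1)$ is at most the corresponding average of the orders of the monomials. Since $\nu_E$ is the sum of the orders of the variables, we get
\begin{equation}\label{lc}
\nu_E\ge N_E(f_1)+(2\sigma-1)N_E(x_4)+N_E(y_{r+1})+\sigma\sum_{j=r+2}^NN_E(y_j).
\end{equation}
Because we have a toric log resolution, the pair defined by the right-hand side is log canonical. So (\ref{lc}) holds for all $E$. The terms after $N_E(f_1)$ can be rewritten as
\[ \Big(\sigma-\frac12\Big)N_E(x_4^2y_{r+1})+\frac{3/2-\sigma}{p_{r+1}}\,N_E\big(y_{r+1}^{p_{r+1}}\big)+\sum_{j=r+2}^N\frac{\sigma}{p_j}\,N_E\big(y_j^{p_j}\big). \]
The coefficients here are positive and add up to $c-1$. Hence $\nu_E\ge N_E(f_1)+(c-1)N_E(\mathfrak b)$ for all $E$. As $c-1<1$ and $f_2$ is general, Bertini's theorem on a log resolution of $f_1\mathfrak b$ gives
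\begin{equation}\label{lc2}
\nu_E\ge N_E(f_1)+(c-1)N_E(f_2)\qquad\text{for all }E.
\end{equation}
Thus $\lct(f_1,f_2)\ge c$.

\smallskip
(b) \textsl{Upper bound.} Consider the weights $\omega$ given by
\[ \omega(x_1,x_2,x_3)=\frac d{13}(3,4,5),\qquad \omega(x_4)=\frac12-\frac1{2p_{r+1}}, \]
together with $\omega(y_i)=d/p_i$ for $i\le r$ and $\omega(y_j)=1/p_j$ for $j>r$. Then $f_1$ is homogeneous of degree $d$, $f_2$ is homogeneous of degree $1$, and the sum of the weights is $c-1+d$.

Let $h\omega$ be the primitive integer vector on this ray. Then $h$ and $hd$ are integers. The corresponding toric divisor $E$ has
\[ \big(N_E(f_1),N_E(f_2),\nu_E\big)=\big(hd,\ h,\ h(c-1+d)\big), \]
and $S$ meets its open orbit transversally. Blow up $E\cap S$, then the intersection of the new exceptional divisor with the strict transform of $S$, and so on. Each step increases $\nu$ and the order of $f_1$ by one, and the order of $f_2$ remains at least $h$. After $h(1-d)$ steps we reach a divisor with $\nu=hc$ along which $(f_1,f_2)$ has order $h$. \hfill$\Box$

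\section{Thresholds without a model}

By (3.2), Theorem 1.4 is a consequence of the following statement.

\no{(4.0) Theorem.} \textsl{There is a $k$ such that, for every sufficiently large $r$, infinitely many of the numbers $c$ in (3.1) do not belong to $\M_{r+k+5}$.}

\subsection{Choice of the exponents}

\noindent\textbf{(4.1.1)} Put $c_0=37/26$. By (2.4) and (2.5), there is an integer $T\ge26$ such that $\lambda_1\lambda_2\lambda_3\lambda_4\ge1/T$ for every model of size $4$ with value $c_0$. Fix $k$ with
\begin{equation}\label{k}
2T\,(3/4)^k<1 .
\end{equation}
Put $H=2^{k+1}T$ and take any $r\ge5H^8$. Let $N=r+k+1$, $n=N+4$ and $\delta=1/(2n)$.

For primes $p_1,\dots,p_N$, with $\sigma$ as in (\ref{defc}), define
\[ c_j=c_{j-1}+\frac{q_j}{p_j},\qquad\text{where}\qquad
q_j=\begin{cases}1&\text{if } j\le r,\\ 3/2-\sigma&\text{if } j=r+1,\\ \sigma&\text{if } j>r+1.\end{cases} \]
Then $c_N=c$, and $q_j$ depends only on $p_1,\dots,p_{j-1}$. A \textsl{model of $c_j$} will mean a model of size $j+4$ with value $c_j$. We say that a rational number has a \textsl{pole} at a prime if that prime divides its denominator in lowest terms.

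\no{(4.1.2) Lemma.} \textsl{The primes can be chosen successively, with infinitely many choices at each step, so that the following conditions hold.}
\begin{itemize}
\item[(P1)] \textsl{$p_1>8H^4$, and $p_j>Hp_1\cdots p_{j-1}$ for all $j$.}
\item[(P2)] \textsl{Put $R=Hp_1\cdots p_{r-1}$. The numerators of $\sigma$ and of $3/2-\sigma$ each have greatest common divisor at most $2$ with $R!$.}
\item[(P3)] \textsl{Modulo $p_1\cdots p_r$, we have $p_{r+1}\equiv-1$, and $p_j\equiv1$ for $j>r+1$.}
\item[(P4)] \textsl{$c_j\notin\M_{j+3}$, and up to permutations every model of $c_j$ is a bordering of a model of $c_{j-1}$.}
\item[(P5)] \textsl{Such a bordering changes each old coordinate of $\lambda$ and $w$ by at most $2^{-j}\delta\tau_j$. Here $\tau_j$ is the smallest coordinate of $\lambda$ or $w$ in any model of $c_0,\dots,c_{j-1}$.}
\end{itemize}

\pf Condition (P1) holds for large $p_j$, and so does (P4) by (2.4). In a bordering with value $c_j$ we have $\beta=p_j\ell e/q_j$. The triple $(A,a,m)$ lies in a finite set that does not depend on $p_j$. So (P5) holds for large $p_j$ by (\ref{border}).

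Condition (P2) can be ensured by congruences on $p_r$. Let $\pi\le R$ be prime.
\begin{itemize}
\item If $\pi\in\{13,p_1,\dots,p_{r-1}\}$, both numbers have a pole at $\pi$.
\item If $\pi=2$, then $3/2-\sigma$ has a pole, and some odd class of $p_r$ modulo $4$ gives $\sigma\not\equiv0\pmod4$.
\item If $\pi=3$, the two numbers are opposite modulo $3$, so we need to exclude at most one nonzero class.
\item For any other $\pi$, we need to exclude at most two of the $\pi-1\ge4$ nonzero classes.
\end{itemize}
Dirichlet's theorem now provides arbitrarily large primes satisfying (P2) and (P3). \hfill$\Box$

\no{(4.1.3)} Fix such primes. Condition (P1) gives $\sigma<19/20$, $d<1$ and $c<2$, so (3.1) applies. It also gives $1/2<q_j\le1$. Different choices of $p_N$ give different numbers $c$.

\textsl{From now on we assume that $c\in\M_n$, and we derive a contradiction.} By (2.2) and (P4), there are models $A_0,\dots,A_N$ of $c_0,\dots,c_N$, each a bordering of the previous one. The row and column added in $A_j$ get the index $j$; the four rows and columns of $A_0$ get the indices $-3,\dots,0$. We write $\lambda^{(j)},w^{(j)}$ for the vectors of $A_j$, and $a_j,m_j,\ell_j,e_j,\beta_j$ for the data of the $j$-th bordering.

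By (P5), the absolute values of all changes of a given coordinate of $\lambda$ or $w$ add up to at most $\delta$ times its initial value.

\subsection{Denominators}

\noindent\textbf{(4.2.1)} For $1\le i\le j$, condition (P3) gives
\begin{equation}\label{residue}
p_ic_j\equiv\begin{cases}j-r+1&\text{if } i\le r<j,\\ q_i&\text{otherwise}\end{cases}\pmod{p_i}.
\end{equation}
These residues are nonzero by (P1). So $c_j$ has a pole at each of $p_1,\dots,p_j$, and
\[ t_j:=\frac{|\det A_j|}{p_1\cdots p_j} \]
is a positive integer. From (2.3) we obtain
\begin{equation}\label{ratio}
\ell_je_j=q_j\,\frac{t_j}{t_{j-1}} .
\end{equation}
By (\ref{hadamard}) we have $t_0\le T$. Since $\ell_je_j\le1$, it follows that
\[ T\ge t_0\ge t_1\ge\dots\ge t_r,\qquad t_j\le2t_{j-1}\ \text{ for } j>r. \]
In particular, $t_j\le H<p_1$ and $\ell_j,e_j\ge1/(2H)$ for all $j$.

Call a positive rational number \textsl{simple} if its numerator and denominator are at most $4H^3$. A simple number has no pole at any $p_l$.

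\no{(4.2.2) Lemma.} \textsl{(a) Let $1\le l<j$, and suppose that $j\le r$ or $l>r$. Then $\ell_j$ and $e_j$ are units at $p_l$.}

\textsl{(b) If $j>r$, then one of $\ell_j,e_j$ is simple. The other equals $\kappa_jq_j$, where $0<\kappa_j\le2$ has numerator and denominator at most $4H^4$.}

\pf The denominators of $\ell_j$ and $e_j$ divide $t_{j-1}p_1\cdots p_{j-1}$.

(a) Fix $j$ and take the largest $l$ for which the assertion fails. By (\ref{ratio}), the product $\ell_je_j$ is a unit at $p_l$. So one factor has numerator divisible by $p_l$. The denominator of that factor divides $t_{j-1}p_1\cdots p_{l-1}$, which is less than $p_l$. Then the factor exceeds $1$, a contradiction.

(b) For $l\le r$, the $p_l$-adic valuations of $\ell_j$ and $e_j$ are at least $-1$ and add up to $-1$. So one is $0$ and the other is $-1$. Let $\gamma$ be the factor with no pole at $p_r$, and let $u$ be its numerator.

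By (a), the denominator of $\gamma$ is at most $R$. Hence $u\le R$. Moreover $u$ is prime to $p_1\cdots p_{j-1}$, so by (\ref{ratio}) it divides $t_jt_{j-1}$ times the numerator of $q_j$. Now (P2) gives $u\le2H^2$. As $\gamma\ge1/(2H)$, the number $\gamma$ is simple. The other factor is $\kappa_jq_j$ with $\kappa_j=t_j/(t_{j-1}\gamma)$, and $\kappa_j\le1/q_j\le2$. \hfill$\Box$

\no{(4.2.3)} Let $F=\{i\mid 1\le i\le r,\ t_i=t_{i-1}\}$. By (4.2.1),
\[ |F|\ge r-T>4H^8 . \]

\noindent\textbf{Lemma.} \textsl{For $i\in F$, the only nonzero entry of $A_r$ in row $i$ or column $i$ is the diagonal entry $p_i$.}

\pf By (\ref{ratio}) we have $\ell_i=e_i=1$. So $a_i=0$, $m_i=0$ and $\beta_i=p_i$, which proves the assertion for $A_i$.

Suppose that it holds for $A_{j-1}$, where $i<j\le r$. The block complementary to $(p_i)$ has determinant prime to $p_i$. So $w_i^{(j-1)}=1/p_i$ is the only coordinate of $w^{(j-1)}$ with a pole at $p_i$. By (4.2.2)(a), $e_j$ has no such pole, so $p_i$ divides the $i$-th entry of $m_j$. That entry is less than $p_i$ because $e_j>0$, and hence it is zero. The same argument applies to $a_j$. \hfill$\Box$

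\subsection{The last borderings}

\noindent\textbf{(4.3.1)} Transposing all the $A_j$ interchanges $\ell_j$ and $e_j$. By (4.2.2)(b), we may therefore assume that $e_{r+1}$ is simple.

\medskip\noindent\textbf{Lemma.} \textsl{For every $j>r$, the number $e_j$ is simple, so that $\ell_j=\kappa_jq_j$. For $i\in F$, the only nonzero entry in column $i$ of $A_j$ is the diagonal entry $p_i$.}

\pf We use induction on $j$. By (4.2.3) or the induction hypothesis, the assertion about columns holds for $A_{j-1}$. Write $w=w^{(j-1)}$, and let $m_{ji}$ be the entries of $m_j$.

Let $i\in F$. The coordinates of $w$ other than $w_i$ solve a linear system whose determinant is prime to $p_i$. So only $w_i$ can have a pole at $p_i$, and $p_iw_i\equiv p_ic_{j-1}\pmod{p_i}$. Also $w_i\ge(1-\delta)/p_i$ by (4.1.3).

Suppose that $e_j$ is not simple. Then $j>r+1$ and $1-m_jw=\kappa_j\sigma$. Multiply by $p_i$ and use (\ref{residue}) to get
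\[ (j-r)\,m_{ji}+\kappa_j\equiv0\pmod{p_i}. \]
The left-hand side is positive. Clearing the denominator of $\kappa_j$ gives $p_i\le4H^5m_{ji}+4H^4$, and hence $m_{ji}\ge p_i/(8H^5)$. Summing over $F$, we obtain
\[ m_jw\ge\frac{|F|}{16H^5}>1, \]
which contradicts $e_j>0$.

So $e_j$ is simple, and therefore $p_i$ divides $m_{ji}$. If $m_{ji}\ge p_i$, then $e_j\le\delta<1/(2H)$, contrary to (4.2.1). Hence $m_{ji}=0$. \hfill$\Box$

\no{(4.3.2)} Put $\varepsilon_{r+1}=1$ and $\varepsilon_j=-1$ for $j>r+1$. Thus $-\varepsilon_j$ is the coefficient of $1/p_i$ in the formula for $q_j$. The next lemma turns a congruence modulo $p_i$ into an equality.

\medskip\noindent\textbf{Lemma.} \textsl{There is an $i\in F$ such that, for every $j>r$, the $i$-th coordinate of $A_{j-1}^{-1}a_j$ equals $\varepsilon_j\kappa_j/p_i$.}

\pf Fix $j>r$. Write $A=A_{j-1}$, $\lambda=\lambda^{(j-1)}$ and $\xi=A^{-1}a_j$, so that $\ell_j=1-\one\xi$. For $i\in F$ put
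\[ \zeta_i=\xi_i-\varepsilon_j\kappa_j/p_i . \]
We will bound the denominators of the $\zeta_i$ and the sum of their absolute values.

\smallskip
(a) \textsl{Denominators.} Let $1\le l\le h$. The prime $p_l$ divides $\det A_h$ exactly once. So modulo $p_l$, the matrix $p_lA_h^{-1}$ is a product $uv$ of a column and a row, where $u$ spans the kernel of $A_h$ modulo $p_l$. Since $c_h$ has a pole at $p_l$, both $\one u$ and $v\one$ are nonzero.

Suppose first that $r<l<j$, and take $h=j-1$. By (4.2.2)(a), $\ell_j$ has no pole at $p_l$. So $va_j=0$, and $\xi$ has no pole at $p_l$.

Suppose next that $l\le r$. For $r\le h<N$, the number $e_{h+1}$ has no pole at $p_l$, by (4.3.1). So $m_{h+1}u=0$, and $(u,0)$ spans the kernel of $A_{h+1}$ modulo $p_l$. Consequently $p_l\xi$ is, modulo $p_l$, a kernel vector of $A_r$ extended by zeros. By (4.2.3), such a vector is supported at $l$ if $l\in F$, and it vanishes on $F$ if $l\notin F$.

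Thus, for $i\in F$, the coordinate $\xi_i$ has no pole at $p_l$ for $l\ne i$, and no other coordinate of $\xi$ has a pole at $p_i$. From $1-\one\xi=\kappa_jq_j$ we get $p_i\xi_i\equiv\varepsilon_j\kappa_j\pmod{p_i}$. So $\zeta_i$ has no pole at any $p_l$. Its denominator therefore divides $t_{j-1}$ times the denominator of $\kappa_j$, and it is at most $4H^5$.

\smallskip
(b) \textsl{Sizes.} For $l\ge1$, the initial value of the $l$-th coordinate of $\lambda$ is $\ell_l/\beta_l=q_l/(e_lp_l)\ge q_l/p_l$. By (4.1.3),
\[ \prod_l\lambda_l\ \ge\ \frac{(1-\delta)^n}{2^kT\,p_1\cdots p_{j-1}}\ \ge\ \frac1{Hp_1\cdots p_{j-1}} . \]
Since $\lambda a_j<1$, inequality (\ref{hadamard}) applies to $A$ with any one column replaced by $a_j$. Cramer's rule then gives $|\xi_l|\le H$ for all $l$.

For $i\in F$ we have $\lambda_i=1/p_i$, and row $i$ of $A\xi=a_j$ reads
\[ \xi_i=\lambda_i\,(a_j)_i-\sum_{r<l<j}\lambda_iA_{il}\,\xi_l . \]
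Using $\lambda a_j<1$ and $\lambda A=\one$, we find $\sum_{i\in F}|\xi_i|\le1+kH$. Hence
\[ \sum_{i\in F}|\zeta_i|\le2+kH\le H^2 . \]

\smallskip
By (a) and (b), at most $4H^7$ indices $i\in F$ have $\zeta_i\ne0$. There are $k+1\le H$ values of $j$, and $|F|>4H^8$. So some $i$ works for all of them. \hfill$\Box$

\no{(4.3.3)} \emph{Proof of Theorem 4.0.} Take $i$ as in (4.3.2), and let $\mathbf u_i$ be the $i$-th unit row vector. For $j\ge r$ define
\[ \mu^{(j)}=\Big(\one+\frac{p_i}2\,\mathbf u_i\Big)A_j^{-1}. \]
By (4.2.3) we have $\mu^{(r)}=\lambda^{(r)}+\frac12\mathbf u_i$. For $j>r$, the computation behind (\ref{border}) gives
\[ \mu^{(j)}=\Big(\mu^{(j-1)}-\frac{\tilde\ell_j}{\beta_j}\,m_jA_{j-1}^{-1},\ \frac{\tilde\ell_j}{\beta_j}\Big),
\qquad\text{where}\quad\tilde\ell_j=1-\mu^{(j-1)}a_j . \]
By (4.3.1) and (4.3.2),
\[ \tilde\ell_j=\ell_j-\frac{\varepsilon_j\kappa_j}2=
\begin{cases}\kappa_j\,(1-\sigma)&\text{if } j=r+1,\\ \kappa_j\,(\sigma+1/2)&\text{if } j>r+1.\end{cases} \]
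Since $12/13<\sigma<19/20$, this shows that $1/11\le\tilde\ell_j/\ell_j\le2$.

We claim that all $\mu^{(j)}$ are positive. Let $\rho$ be the initial value of some coordinate of $\lambda$. The same coordinate of $\mu$ starts at a value at least $\rho/11$. Each later change in it is at most twice the corresponding change in $\lambda$, in absolute value. By (4.1.3), the total change is at most $2\delta\rho<\rho/11$. This proves the claim.

As $a_j\ge0$, it follows that $\tilde\ell_j\le1$. For each of the $k$ indices $j>r+1$, equation (\ref{ratio}) now yields
\[ \frac{t_j}{t_{j-1}}=\kappa_je_j\le\frac1{\sigma+1/2}<\frac{26}{37}<\frac34 . \]
Since $t_{r+1}\le2T$, we obtain $t_N<1$ from (\ref{k}). This is impossible, because $t_N$ is a positive integer. Hence $c\notin\M_n$. \hfill$\Box$

\section{Thresholds of one function}

\noindent\textbf{(5.1)} The construction also gives thresholds of a single function, provided that the ambient space may be a hypersurface.

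\medskip\noindent\textbf{Corollary.} \textsl{For every sufficiently large $n$, there is a function on an $(n-1)$-dimensional log canonical hypersurface singularity whose threshold does not belong to $\M_{n-1}$.}

\pf Take the ideal $(f_1,f_2)$ with the primes of (4.1.2), and put $Z=\{f_1=0\}$. The singular locus of $Z$ lies in $\{x_1=x_2=x_3=0\}$, so $Z$ is normal. By (\ref{lc2}), the pair $(\C^n,Z+s\operatorname{div}f_2)$ is log canonical near the origin for $0\le s\le c-1$. The divisor found in part (b) of (3.2) shows that it is not log canonical there for $s>c-1$.

By inversion of adjunction \cite{Kawakita}, this pair is log canonical near the origin if and only if $(Z,s\operatorname{div}f_2|_Z)$ is. So the threshold of $f_2$ on $Z$ is $c-1$. If $c-1$ were in $\M_{n-1}$, adding a new variable as a generator would give $c\in\M_n$. \hfill$\Box$

\no{(5.2)} A general element of $(f_1,f_2)^2$ has threshold $c/2$, so $c/2\in\mathcal{HT}_n$. Our proof does not apply to this number. Its first increments are $1/(2p_j)$ instead of $1/p_j$, so the integers $t_j$ may increase and (4.2.3) is no longer available. We do not know whether $\mathcal{HT}_n\subset\M_n$ for all $n$, nor the smallest $n$ with $\mathcal T_n\ne\M_n$.

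\end{document}
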